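\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{v}}

\begin{document}
\title{\bf Valuations and completeness of (LF)-spaces: Grothendieck's problem for Montel and for nuclear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle Grothendieck's completeness problem for (LF)-spaces in the classes of reflexive, Montel, Schwartz and nuclear spaces. We construct a regular inductive limit of separable Fr\'echet--Hilbert spaces which is a Montel space and a Schwartz space but is not complete. In the opposite direction we prove that every regular nuclear (LF)-space is complete, whatever its steps may be.
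\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Countable inductive limits of Fr\'echet spaces, or (LF)-spaces, occur throughout analysis as spaces of test functions, of germs and of weighted functions. Their bounded subsets are usually easier to describe than their topology, and one would like to deduce completeness from information on bounded sets alone. Grothendieck \cite[Chap.~II, p.~137, question 9]{Gro} asked whether every quasi-complete (LF)-space is complete. Bierstedt \cite[Problem 1]{Bie} asked the same under the weaker hypothesis of regularity, which means that each bounded set is bounded in some step. The answer is positive for K\"othe sequence spaces \cite{Vog92}, for (LB)-spaces of Moscatelli type \cite{BD} and, by a theorem of Wengenroth \cite[Theorem 3.3]{Wen96}, whenever the steps are Montel spaces; see \cite{Weg} for the history. In general the answer has very recently turned out to be negative. Regular (LB)-spaces which are not sequentially complete are constructed in \cite{LB1,LB2}, and the theorem of \cite{QC} provides a quasi-complete (LF)-space with separable steps which is not complete.

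These results leave open how much compactness is needed for a positive answer. Wengenroth's hypothesis might be weakened to reflexivity of the steps, or it might be moved from the steps to the limit. No (LB)-space can decide this, since reflexive (DF)-spaces are complete. Non-complete Montel spaces have been known since \cite{Kom,AK}, but to our knowledge no non-complete reflexive (LF)-space has been found. We prove the following two statements.
\begin{itemize}
\item[(a)] \emph{There is a regular (LF)-space with separable Fr\'echet--Hilbert steps which is a Montel space and a Schwartz space and is not complete} (Theorem \ref{main}).
\item[(b)] \emph{Every regular nuclear (LF)-space is complete}, with no assumption on the steps (Theorem \ref{nuclear}).
\end{itemize}
The first strengthens the theorem of \cite{QC} and rules out both of the above extensions of Wengenroth's theorem, even when their hypotheses are combined. The second shows that the example cannot be made nuclear.

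Our description of the example resembles the device by which Garetto \cite{Gar}, following Biagioni and Scarpal\'ezos, topologizes Colombeau algebras and their inductive limits: size is measured by a valuation. Nonzero constants then have size one, and the balls are stable under addition. We attach a valuation to each step and produce a filter which is Cauchy for the resulting ultrametric inductive limit. This puts no constraint on the nonzero weights in our seminorms, so these may be chosen to give reflexivity and compactness. Two debts should be recorded. The summation functional which obstructs convergence is a relative of the zero-sum example with steps isomorphic to $\ell^1$ that is used in \cite{QC} and credited there to G.~Navarro. The polynomial weights are modelled on the K\"othe--Grothendieck example of a Fr\'echet--Montel space which is not a Schwartz space \cite[\S31.5]{Koe}. Our proofs use no result of \cite{LB1,LB2,QC}.

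The paper is arranged as follows.

Section 1 contains the general tools. Subsection 1.1 recalls some facts on (LF)-spaces and gives a test for bounded sets, and Subsection 1.2 introduces the valuations.

Section 2 is devoted to the example, which is a space of flows on a countable graph. It is defined in Subsection 2.1. Non-completeness, regularity and the Schwartz property are proved in Subsections 2.2, 2.3 and 2.4. Subsection 2.5 concerns the strong dual, which is a barrelled but non-bornological reduced projective limit of reflexive (LB)-spaces.

Section 3 is independent of the example. We characterize by metric entropy the bounded subsets of a regular (LF)-space which are relatively compact in a step, and we deduce (b).

\section{(LF)-spaces and valuations}
All vector spaces are over $\K=\mathbb{R}$ or $\mathbb{C}$, and $\N=\{0,1,2,\dots\}$. For standard facts on locally convex spaces we refer to \cite{Jar,Koe,MV}.

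\subsection{Elementary properties of (LF)-spaces}
An \emph{(LF)-space} is a separated locally convex inductive limit $E=\operatorname{ind}_nE_n$ of an increasing sequence of Fr\'echet spaces with continuous inclusions. It is barrelled and bornological, and a seminorm on $E$ is continuous if and only if it is continuous on each step $E_n$. If $W_n$ is an absolutely convex neighborhood of $0$ in $E_n$ for each $n$, then $\bigcup_N(W_0+\dots+W_N)$ is a neighborhood of $0$ in $E$. We call $E$ \emph{regular} if every bounded subset is contained and bounded in some step.

A \emph{Fr\'echet--Hilbert space} is a Fr\'echet space topologized by Hilbertian seminorms. Such a space is reflexive. A locally convex space is a \emph{Schwartz space} if for every continuous seminorm $q$ some neighborhood of $0$ is $q$-precompact. It is a \emph{Montel space} if it is barrelled and its bounded subsets are relatively compact.

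\begin{proposition}\label{standard}
Let $E=\operatorname{ind}_nE_n$ be a regular (LF)-space with reflexive steps.
\begin{itemize}
\item[(i)] $E$ is reflexive, and in particular quasi-complete.
\item[(ii)] Assume that for every continuous seminorm $q$ on $E$ and every $n$, some neighborhood of $0$ in $E_n$ is $q$-precompact. Then $E$ is a Schwartz space and a Montel space.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ A bounded set is relatively weakly compact in some step, hence in $E$. Since $E$ is barrelled, it is reflexive.

$(ii)$ Given $q$, choose absolutely convex $q$-precompact neighborhoods $W_n$ of $0$ in $E_n$, scaled so that $q\le2^{-n}$ on $W_n$. For each $N$, the neighborhood $\bigcup_M(W_0+\dots+W_M)$ lies within $q$-distance $2^{-N}$ of the $q$-precompact set $W_0+\dots+W_N$. It is therefore $q$-precompact, and $E$ is a Schwartz space. Its bounded subsets are then precompact, and by $(i)$ relatively compact.
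\end{proof}

Regularity will be checked by the following gliding hump argument.

\begin{lemma}\label{hump}
Let $E=\operatorname{ind}_nE_n$ be an (LF)-space of functions on a countable set $I$, with continuous point evaluations. Let $w_0\ge w_1\ge\dots\ge0$ be functions on $I$ such that
\[
r_n(u):=\Big(\sum_{t\in I}w_n(t)^2|u(t)|^2\Big)^{1/2}
\]
is finite and continuous on $E_n$ for each $n$. If $B\subseteq E$ is bounded, then $\sup_Br_n<\infty$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Otherwise $\sup_Br_n=\infty$ for all $n$, so there are $u_n\in B$ and finite sets $F_n\subseteq I$ with $r_n(1_{F_n}u_n)>n$. Put $q(u)=\sup_nr_n(1_{F_n}u)$. On $E_m$ we have
\[
q(u)\le r_m(u)+\sum_{n<m}r_n(1_{F_n}u),
\]
and the last sum involves only finitely many point evaluations. Thus $q$ is a continuous seminorm on $E$ which is unbounded on $B$, a contradiction.
\end{proof}

\subsection{Valuations and the sharp topology of an inductive limit}
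Assume that each step $E_n$ is topologized by an increasing sequence of seminorms $(p_{n,l})_{l\in\N}$. Let $\Lambda$ be the set of all nondecreasing sequences $\lambda=(\lambda_n)_n$ in $\N$.

\begin{definition}\label{def_val}
The \emph{valuation} of $u\in E_n$ is
\[
\val_n(u):=\inf\{l\in\N:\ p_{n,l}(u)\neq0\}\in\N\cup\{+\infty\}.
\]
For $\lambda\in\Lambda$ we denote by $K_\lambda$ the set of all finite sums of elements of the balls $\{u\in E_n:\ \val_n(u)>\lambda_n\}$, $n\in\N$.
\end{definition}

We have $\val_n(0)=+\infty$, $\val_n(cu)=\val_n(u)$ for $c\in\K\setminus\{0\}$, and
\[
\val_n(u+u')\ge\min\{\val_n(u),\val_n(u')\}.
\]
These are the axioms of \cite[Definition 1.8]{Gar} with the scalars restricted to constants, and $\mathrm{e}^{-\val_n}$ is the corresponding ultra-pseudo-norm. Each $K_\lambda$ is a linear subspace. In analogy with \cite[Subsection 1.3]{Gar}, the $K_\lambda$ form a base of neighborhoods of $0$ for a group topology on $E$, which we call \emph{sharp}.

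\begin{proposition}\label{sharp}
For every continuous seminorm $q$ on $E$ there are $\lambda\in\Lambda$ and constants $C_n$ such that
\begin{equation}\label{qbound}
q\le C_n\,p_{n,\lambda_n}\quad\text{on }E_n,\qquad n\in\N,
\end{equation}
and then $q$ vanishes on $K_\lambda$. In particular every sharp Cauchy filter is a Cauchy filter of the locally convex space $E$.
\end{proposition}
\begin{proof}
Estimate \eqref{qbound} expresses the continuity of $q$ on each step. If $\val_n(u)>\lambda_n$ then $p_{n,\lambda_n}(u)=0$, so $q(u)=0$. The kernel of $q$ is stable under addition.
\end{proof}

\section{A Montel (LF)-space which is not complete}
\begin{theorem}\label{main}
There is a regular (LF)-space $G=\operatorname{ind}_nG_n$, with separable Fr\'echet--Hilbert steps, which is a Montel space and a Schwartz space and is not complete.
\end{theorem}
The proof occupies Subsections 2.1--2.4.

\subsection{Definition and basic properties of $G$}
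Consider the directed graph with vertex set $V$ and edge set $T$ given by
\[
V=\{(i,j)\in\N^2:\ 1\le i<j\},\qquad T=\{(i,j,k)\in\N^3:\ 1\le i<j<k\},
\]
in which the edge $e=(i,j,k)$ leads from $e^-=(i,j)$ to $e^+=(i+1,k)$. We use $i,j,k$ also for the coordinate functions on $V$ and $T$, and $[P]$ for the indicator function of a condition $P$. \emph{Column} $m$ consists of the vertices and edges with $i=m$. For functions $\varphi$ on $V$ and $\psi$ on $T$ we set
\[
\|\varphi\|^2=\sum_V4^j|\varphi|^2,\qquad \|\psi\|^2=\sum_T16^k|\psi|^2,
\]
and we define the divergence of $\psi$, whenever the sums converge absolutely, by
\[
\partial\psi(s)=\sum_{e^-=s}\psi(e)-\sum_{e^+=s}\psi(e),\qquad s\in V.
\]
Thus $\partial\delta_e=\delta_{e^-}-\delta_{e^+}$. For $e=(i,j,k)$ the function $\partial\delta_e$ has weighted norm $\|j^l\partial\delta_e\|\le2^{k+1}k^l$. There are at most $j$ vertices with given $j$ and at most $k^2$ edges with given $k$. Hence the Cauchy--Schwarz inequality yields, for all $n,l\in\N$,
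\begin{equation}\label{CS}
\sum_V|\varphi|\le C\|i^{-n}\varphi\|,\qquad \sum_T|\psi|\le C\|\psi\|,\qquad \|j^l\partial\psi\|\le C\|\psi\|,
\end{equation}
with $C$ depending only on $n$ and $l$.

We work with quintuples $u=(\rho,\sigma,\alpha,\beta,\gamma)$, where $\rho,\sigma$ are functions on $V$ and $\alpha,\beta,\gamma$ are functions on $T$. For $n,l\in\N$ put
\begin{align*}
f_l(u)^2&=\|[i\le l]\,j^l\rho\|^2+\|[j\le l]\,k^l\gamma\|^2+\|[k\le l]\,\alpha\|^2,\\
g_n(u)^2&=\|[i>n]\,i^{-n}\sigma\|^2+\|[i\ge n]\,i^{-n}\alpha\|^2,\\
h_{n,l}(u)&=\|[i\le l][j>n]\,j^l\beta\|,\\
p_{n,l}(u)^2&=f_l(u)^2+g_n(u)^2+h_{n,l}(u)^2.
\end{align*}
These quantities are nondecreasing in $l$ and nonincreasing in $n$.

\begin{definition}\label{def_G}
$G_n$ is the space of all $u$ such that $p_{n,l}(u)<\infty$ for every $l$ and
\begin{equation}\label{relations}
\gamma=\alpha+\beta,\qquad \rho-\sigma=\partial\gamma.
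\end{equation}
It is topologized by the seminorms $(p_{n,l})_l$, and $G:=\operatorname{ind}_nG_n$.
\end{definition}

Every edge incident with a vertex $(i,j)$ has second coordinate at most $j$. So by \eqref{CS} the value $\partial\gamma(i,j)$ is defined and bounded by a multiple of $f_j(u)$. It follows from this and from \eqref{relations} that every coordinate of $u$ is bounded by a multiple of some $f_l(u)$. Hence the coordinates are continuous on $G$, and $G$ is separated. A Cauchy sequence in $G_n$ converges coordinatewise. By Fatou's lemma it converges for each $p_{n,l}$, and its limit satisfies \eqref{relations}. Thus $G_n$ is a Fr\'echet--Hilbert space.

On the columns $i\ge n$ we have $j>n$. Therefore $\gamma=\alpha+\beta$ gives
\begin{equation}\label{columns}
\|[n\le i\le L]\,\gamma\|\le L^ng_n(u)+h_{n,L}(u),\qquad u\in G_n,\ L\ge1.
\end{equation}
Let $D\subseteq G_0$ be the space of finitely supported solutions of \eqref{relations}.

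\begin{proposition}\label{dense}
$D$ is dense in each $G_n$. In particular $G_n$ is separable.
\end{proposition}
\begin{proof}
Let $u\in G_n$ and $L>n$. Multiply $\sigma,\alpha,\beta,\gamma$ by $[i<L]$ to obtain $\sigma',\alpha',\beta',\gamma'$, and put $\rho'=\sigma'+\partial\gamma'$. The function $\rho'$ equals $\rho$ on the columns $i<L$, equals $\partial([i=L-1]\gamma)$ on column $L$, and vanishes beyond it. By \eqref{CS} and \eqref{columns} we have $\|j^l\rho'\|<\infty$ for all $l$. So the resulting quintuple $u'$ belongs to $G_n$. Since $u-u'$ vanishes on the columns $i<L$, for $l<L$ we have $p_{n,l}(u-u')=g_n(u-u')$, and this tends to $0$ as $L\to\infty$.

Now fix $L$ and define $u^N\in D$ by
\[
\rho^N=[j\le N]\rho',\qquad(\alpha^N,\beta^N,\gamma^N)=[k\le N](\alpha',\beta',\gamma'),\qquad\sigma^N=\rho^N-\partial\gamma^N.
\]
By dominated convergence, all terms of $p_{n,l}(u'-u^N)$ which do not involve $\sigma$ tend to $0$ as $N\to\infty$. On the columns $i>n$,
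\[
\sigma'-\sigma^N=[j>N]\rho'-\partial\big([i\ge n][k>N]\gamma'\big).
\]
The norm of the right-hand side tends to $0$ by \eqref{CS} and \eqref{columns}. Hence $u^N\to u'$ in $G_n$.
\end{proof}

\subsection{A sharp Cauchy filter without limit}
For $s\in V$ and $e\in T$ we define four elements of $D$ by the table
\[
\begin{array}{c|ccccc}
 &\rho&\sigma&\alpha&\beta&\gamma\\ \hline
x_s&\delta_s&\delta_s&0&0&0\\
a_e&\partial\delta_e&0&0&\delta_e&\delta_e\\
b_e&0&\partial\delta_e&-\delta_e&0&-\delta_e\\
c_e&0&0&\delta_e&-\delta_e&0
\end{array}
\]
Adding the last three rows gives
\begin{equation}\label{split}
x_{e^-}-x_{e^+}=a_e+b_e+c_e.
\end{equation}
For $e=(i,j,k)$ the function $\partial\delta_e$ is supported in the columns $i$ and $i+1$. An inspection of the seminorms then shows that
\begin{equation}\label{vals}
\val_0(a_e)\ge i,\qquad\val_{i+1}(b_e)\ge j,\qquad\val_j(c_e)\ge k.
\end{equation}
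So the three terms of \eqref{split} are small in different steps. For $\lambda\in\Lambda$ let
\[
V_\lambda=\{(i,j)\in V:\ i>\lambda_0,\ j>\lambda_{i+1}\}.
\]
These sets are nonempty and decrease as $\lambda$ increases. Therefore the sets $\{x_s:\ s\in V_\lambda\}$, $\lambda\in\Lambda$, form a base of a filter $\mathcal{F}$ on $G$.

\begin{proposition}\label{incomplete}
$\mathcal{F}$ is a Cauchy filter which does not converge in $G$.
\end{proposition}
We need one lemma for each of the two assertions.

\begin{lemma}\label{cauchy}
If $s,s'\in V_\lambda$, then $x_s-x_{s'}\in K_\lambda$.
\end{lemma}
\begin{proof}
Let $(i,j)\in V_\lambda$, let $k>\max\{j,\lambda_j,\lambda_{i+2}\}$, and put $e=(i,j,k)$. By \eqref{vals} the elements $a_e,b_e,c_e$ belong to $K_\lambda$. By \eqref{split}, $x_{(i,j)}\equiv x_{(i+1,k)}$ modulo $K_\lambda$, and $(i+1,k)$ is again in $V_\lambda$. After finitely many such moves we may assume that $s$ and $s'$ lie in the same column. One more move, with the same large $k$ for both, takes them to the same vertex. The number of moves does not matter, because $K_\lambda$ is stable under addition.
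\end{proof}

\begin{lemma}\label{mass}
There is a continuous linear functional $\Phi$ on $G$ with $\Phi(x_s)=1$ for all $s\in V$.
\end{lemma}
\begin{proof}
For $u\in G_n$ and $m\ge\max\{n,1\}$ put
\[
\Gamma_m(u)=\sum_T[i=m]\gamma,\qquad\Phi_m(u)=\sum_V[i\le m]\rho+\sum_V[i>m]\sigma-\Gamma_m(u).
\]
By \eqref{CS} and \eqref{columns} these series converge absolutely and define continuous functionals on $G_n$. The edges starting in column $m+1$ are those with $i=m+1$, and the edges ending there are those with $i=m$. Summing $\rho-\sigma=\partial\gamma$ over column $m+1$ therefore gives
\[
\sum_V[i=m+1](\rho-\sigma)=\Gamma_{m+1}(u)-\Gamma_m(u),
\]
that is, $\Phi_{m+1}(u)=\Phi_m(u)$. The common value defines a linear functional $\Phi$ on $G$ which is continuous on every step. Clearly $\Phi(x_s)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{incomplete}]
By Lemma \ref{cauchy} and Proposition \ref{sharp}, $\mathcal{F}$ is a Cauchy filter. The set $V_\lambda$ misses the columns $i\le\lambda_0$, so every coordinate tends to $0$ along $\mathcal{F}$. The only possible limit is therefore $0$, and this is excluded by Lemma \ref{mass}.
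\end{proof}

\subsection{Bounded subsets of $G$}
Among our seminorms only $h_{n,l}$ depends on both indices. It is kept under control by the relation $\beta=\gamma-\alpha$.

\begin{proposition}\label{regular}
$G$ is regular.
\end{proposition}
\begin{proof}
Let $B\subseteq G$ be bounded. Each $f_l$ is a continuous seminorm on $G$, and so is bounded on $B$. We regard the elements of $G$ as functions on the disjoint union of two copies of $V$ and three copies of $T$, and apply Lemma \ref{hump}. For the sequence $(g_n)_n$ it gives $n\ge1$ such that $g_n$ is bounded on $B$. For the sequence $(h_{m,l})_m$, with $l\ge1$ fixed, it gives $m(l)\ge1$ such that $h_{m(l),l}$ is bounded on $B$. Put $m=\max\{n,m(n)\}$.

Fix $l\ge1$ and write $M=m(l)$. Split the set of edges with $i\le l$ and $j>m$ into the three parts
\[
\{j>M\},\qquad\{j\le M,\ i\le n\},\qquad\{j\le M,\ i>n\}.
\]
On the last two parts $j^l\le M^l$, and on the third we write $\beta=\gamma-\alpha$. This yields
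\[
h_{m,l}(u)\le h_{M,l}(u)+M^l\big(h_{m,n}(u)+f_M(u)+l^ng_n(u)\big).
\]
Every term on the right is bounded on $B$. Since $g_m\le g_n$, each $p_{m,l}$ is bounded on $B$. Hence $B$ is a bounded subset of $G_m$.
\end{proof}

\subsection{The Schwartz property}
\begin{proposition}\label{schwartz}
For every continuous seminorm $q$ on $G$ and every $n$, some neighborhood of $0$ in $G_n$ is $q$-precompact.
\end{proposition}
\begin{proof}
Choose $\lambda$ and constants $C_m$ as in \eqref{qbound}, so that $q$ vanishes on $K_\lambda$. Put
\[
L=\max\{n,\lambda_0\}+1,\qquad l=\max\{L,\lambda_L+1\},\qquad U=\{u\in G_n:\ p_{n,l}(u)<1\}.
\]
Since $l\ge\lambda_n$, the set $U$ is $q$-bounded. By Proposition \ref{dense} it suffices to show that $U\cap D$ is $q$-precompact. This follows once we find, for each $N\ge\max\{l,\lambda_{n+1}\}$, a finite-dimensional subspace from which all points of $U\cap D$ have $q$-distance at most $(C_{n+1}+C_L)/N$.

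Let $u\in U\cap D$ and put $\xi=\rho-\partial([i\ge L]\gamma)$. Then $\xi=\rho$ on the columns $i<L$ and $\xi=\sigma$ on the columns $i>L$. We have the finite expansion
\begin{equation}\label{expansion}
u=\sum_s\xi(s)x_s+\sum_{e:\,i\ge L}\big(\gamma(e)a_e+\alpha(e)c_e\big)-\sum_{e:\,i<L}\big(\gamma(e)b_e+\beta(e)c_e\big).
\end{equation}
Indeed, both sides have the same components $\rho,\alpha,\gamma$, and these determine the other two. From \eqref{expansion} we take out the partial sums
\begin{align*}
u'&=\sum_{s:\,i>N}\sigma(s)x_s+\sum_{e:\,i>N}\alpha(e)c_e,\\
u''&=\sum_{s:\,i<L,\,j>N}\rho(s)x_s-\sum_{e:\,i<L,\,j\le\lambda_L,\,k>N}\gamma(e)b_e-\sum_{e:\,i<L,\,j>N}\beta(e)c_e.
\end{align*}
The element $u'$ is supported in the columns $i>N\ge\lambda_{n+1}$. Hence
\[
q(u')\le C_{n+1}\,p_{n+1,\lambda_{n+1}}(u')=C_{n+1}\,g_{n+1}(u')\le C_{n+1}N^{-1}g_n(u).
\]
The components of $u''$ satisfy
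\begin{gather*}
\rho''=[i<L][j>N]\rho,\qquad\beta''=[i<L][j>N]\beta,\\
\gamma''=[i<L][j\le\lambda_L][k>N]\gamma.
\end{gather*}
Moreover $\sigma''$ is supported in $\{i\le L\}$, and $\alpha''$ in $\{i<L,\ k>N\}$. Thus $g_L(u'')=0$ and $[k\le\lambda_L]\alpha''=0$. In each of the three remaining terms of $p_{L,\lambda_L}(u'')$ we gain a factor $N^{-1}$ on raising the exponent from $\lambda_L$ to $l$. Therefore
\[
q(u'')\le C_L\,p_{L,\lambda_L}(u'')\le C_LN^{-1}p_{n,l}(u).
\]

The remainder $u-u'-u''$ is a linear combination of the vectors listed below. The list does not depend on $u$, and we check that it spans a finite-dimensional space modulo $K_\lambda$.
\begin{itemize}
\item[(1)] $a_e$ with $i\ge L$. These lie in $K_\lambda$ by \eqref{vals}.
\item[(2)] $b_e$ with $i<L$, and with $j>\lambda_L$ or $k\le N$. Those with $j>\lambda_L$ lie in $K_\lambda$ by \eqref{vals}, and the others are finite in number.
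\item[(3)] $x_s$ with $i<L$ and $j\le N$. These are finite in number.
\item[(4)] $x_s$ with $L\le i\le N$. All but finitely many of these $s$ belong to $V_\lambda$, and the corresponding $x_s$ are congruent by Lemma \ref{cauchy}.
\item[(5)] $c_e$ with $i<L$ and $j\le N$. By \eqref{vals} they lie in $K_\lambda$ when $k>\lambda_j$, which leaves finitely many.
\item[(6)] $c_e$ with $L\le i\le N$. Those with $j\le\lambda_{N+2}$ are treated as in (5). If $j>\lambda_{N+2}$, then $e^-,e^+\in V_\lambda$ and $a_e,b_e\in K_\lambda$. Hence $c_e\in K_\lambda$ by \eqref{split} and Lemma \ref{cauchy}.
\end{itemize}
Since $q$ vanishes on $K_\lambda$, this provides the required finite-dimensional subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The steps are separable Fr\'echet--Hilbert spaces by Subsection 2.1, and $G$ is regular by Proposition \ref{regular}. Propositions \ref{schwartz} and \ref{standard} show that $G$ is a Schwartz space and a Montel space. It is not complete by Proposition \ref{incomplete}.
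\end{proof}

\begin{remark}
In agreement with Wengenroth's theorem, no step of $G$ is a Montel space. Fix $(i,j)\in V$ with $j>n$. The vectors $4^{-k}c_{(i,j,k)}$, $k>j$, form a bounded sequence in $G_n$, and their mutual $h_{n,i}$-distances equal $\sqrt2\,j^i$. They tend to $0$ in the later step $G_j$.
\end{remark}

\subsection{The strong dual of $G$}
A projective limit is \emph{reduced} if it has dense image in each of its terms. The relation between barrelled and bornological reduced projective limits of (LB)-spaces is a basic theme of \cite{Vog89,Wen03}. The two properties coincide when the terms are strong duals of Fr\'echet--Schwartz spaces \cite{Wen96}, and examples separating related conditions are given in \cite{DFMW}. Theorem \ref{main} shows that they differ for reflexive terms.

\begin{corollary}
The strong dual $G'_b$ is a complete Montel space, in particular barrelled, which is not bornological. It is the reduced projective limit of the reflexive spaces $(G_n)'_b$, each of which is a countable inductive limit of Hilbert spaces.
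\end{corollary}
\begin{proof}
The strong dual of a bornological Montel space is a complete Montel space. If $G'_b$ were bornological, then its strong dual, which is $G$, would be complete.

By regularity, $G'_b$ is topologically the projective limit of the spaces $(G_n)'_b$. Since $G_n$ is reflexive and $G_n\to G$ is injective, the Hahn--Banach theorem shows that $G'$ has dense image in $(G_n)'_b$. Finally, a reflexive Fr\'echet space is distinguished. So $(G_n)'_b$ is the inductive limit of the Hilbert spaces spanned by the polars of the unit balls of the $p_{n,l}$.
\end{proof}

\section{Completeness of regular nuclear (LF)-spaces}
Nuclearity can be expressed through the metric entropy of bounded sets \cite{Mit}, and so gives a quantitative form of compactness. We now show that this is enough for a positive answer.

\begin{theorem}\label{nuclear}
Let $E=\operatorname{ind}_nE_n$ be a regular (LF)-space which is nuclear. Then every bounded subset of $E$ is relatively compact in some step, and $E$ is complete.
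\end{theorem}

The proof rests on a characterization which is valid in every regular (LF)-space. A set is \emph{$\eps$-separated} for a seminorm $q$ if $q(u-u')\ge\eps$ for any two distinct points $u,u'$ of it.

\begin{definition}\label{def_rate}
A function $H:(0,1)\to(0,\infty)$ is a \emph{rate} for a subset $B$ of a locally convex space if the following holds. For every continuous seminorm $q$ there is $\eps_q>0$ such that, for $\eps<\eps_q$, each subset of $B$ which is $\eps$-separated for $q$ has at most $H(\eps)$ elements.
\end{definition}

\begin{proposition}\label{rate}
A bounded subset $B$ of a regular (LF)-space $E=\operatorname{ind}_nE_n$ has a rate if and only if it is relatively compact in some step.
\end{proposition}
\begin{proof}
Let $B$ be relatively compact in $E_m$, and let $(p_l)_l$ be an increasing fundamental sequence of seminorms of $E_m$. Every continuous seminorm on $E$ is bounded on $E_m$ by $\eps^{-1}p_{\lceil1/\eps\rceil}$ for small $\eps$. So a rate is obtained by taking for $H(\eps)$ a positive bound for the size of the subsets of $B$ which are $\eps^2$-separated for $p_{\lceil1/\eps\rceil}$.

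Conversely, let $H$ be a rate for $B$, and suppose that $B$ is not relatively compact in any step. After discarding finitely many steps, we may assume that $B$ is bounded in $E_0$. For each $n$ fix a countable base $\mathcal{U}_n$ of absolutely convex neighborhoods of $0$ in $E_n$. For a set $A=W_0+\dots+W_J$ with $W_n\in\mathcal{U}_n$, let $q_A$ be the gauge of the closure $\overline{A}$ of $A$ in $E$. It is a finite seminorm on $E_0$.

\emph{Step 1. There are $W_n\in\mathcal{U}_n$, $n\in\N$, such that for each $J$, with $A_J=W_0+\dots+W_J$, the set $B$ is not $q_{A_J}$-precompact.}

Assume the contrary. Let $\mathcal{A}$ be the countable family of those sets $A$ for which $B$ is $q_A$-precompact. Every closed absolutely convex neighborhood $W$ of $0$ in $E$ contains $\overline{A}$ for some $A\in\mathcal{A}$. To see this, apply the assumption to a sequence with $W_n\subseteq2^{-n-1}W$. Enumerate the seminorms $q_A$, $A\in\mathcal{A}$, as $q_1,q_2,\dots$, with repetitions allowed.

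For each $m$, the set $B$ is not precompact in $E_m$. So there are a continuous seminorm $r_m$ on $E_m$ and an infinite subset of $B$ which is $1$-separated for $r_m$. For $t\ge1$ this subset is precompact for $\max\{q_1,\dots,q_t\}$. Taking the difference of two suitable points of it, we obtain $d_{m,t}\in E_0$ with
\[
r_m(d_{m,t})\ge1,\qquad\max\{q_1(d_{m,t}),\dots,q_t(d_{m,t})\}\le1/t.
\]
Let $Z=\{t\,d_{m,t}:\ t>m\ge0\}$. For each $A\in\mathcal{A}$, all but finitely many elements of $Z$ lie in $\overline{A}$. Hence $Z$ is bounded in $E$. But $r_m$ is unbounded on $Z$ for every $m$, which contradicts regularity.

\emph{Step 2. The function $H$ is not a rate for $B$.}

By Step 1, for each $J$ there are $\eps_J\in(0,2^{-J})$ and an infinite subset of $B$ whose points have mutual $q_{A_J}$-distances greater than $\eps_J$. Choose in it a finite set $F_J$ with more than $H(\eps_J)$ elements. The finitely many vectors $(u-u')/\eps_J$, with $u\ne u'$ in $F_J$, lie outside $\overline{A_J}$. They therefore lie outside $A_J+O_J$ for some absolutely convex neighborhood $O_J$ of $0$ in $E$. Put
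\[
W_n'=W_n\cap\bigcap_{J<n}2^{-n}O_J,\qquad W'=\bigcup_N(W_0'+\dots+W_N').
\]
Then $W'$ is an absolutely convex neighborhood of $0$ in $E$. Since $\sum_{n>J}2^{-n}\le1$, we have $W'\subseteq A_J+O_J$ for every $J$. Thus each $F_J$ is $\eps_J$-separated for the gauge of $W'$. As $\eps_J\to0$, this contradicts Definition \ref{def_rate}.
\end{proof}

\begin{lemma}\label{entropy}
$H(\eps)=\exp(\eps^{-3})$ is a rate for every bounded subset $B$ of a nuclear space.
\end{lemma}
\begin{proof}
Given $q$, there are continuous Hilbertian seminorms $q_1,q_2$ with $q\le q_1\le q_2$ such that the canonical map between the associated Hilbert spaces is a Hilbert--Schmidt operator. Its $d$-th singular number is $O(d^{-1/2})$, and $B$ is $q_2$-bounded. So the image of $B$ in the Hilbert space of $q_1$ lies in a ball of some radius $R$, and within distance $\eps/4$ of a subspace of dimension $d=O(\eps^{-2})$. The orthogonal projection onto this subspace maps an $\eps$-separated subset of $B$ injectively onto an $\eps/2$-separated set. By comparison of volumes the latter has at most $(1+4R/\eps)^{2d}$ elements, and this is at most $\exp(\eps^{-3})$ for small $\eps$.
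\end{proof}

\begin{proof}[Proof of Theorem \ref{nuclear}]
The first assertion follows from Lemma \ref{entropy} and Proposition \ref{rate}. In particular, a sequence tending to $0$ in $E$ is relatively compact in some step. Since $E$ is separated, $0$ is its only cluster point there, so it tends to $0$ in that step.

An (LF)-space in which every null sequence is a null sequence of some step is called sequentially retractive. Every such space is complete: it is acyclic by \cite[Theorem 2.7]{Wen96}, and acyclic (LF)-spaces are complete by \cite{Pal}; see also \cite[Chapter 6]{Wen03}.
\end{proof}

\begin{remark}
The same proof shows that a regular (LF)-space is complete as soon as each of its bounded subsets has a rate, however fast that rate may grow. Consequently the space $G$ of Section 2 is not nuclear, and it contains a compact set which has no rate.
\end{remark}

\end{document}
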